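\documentclass[10pt, a4paper, reqno]{amsart}

\usepackage{amsmath, amssymb, amsfonts}
\usepackage[english]{babel}
\usepackage{hyperref}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kI}{\mathfrak{I}}
\newcommand{\kp}{\mathfrak{p}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Classes of extensions without class field theory]{Counting the
isomorphism classes of extensions\\ of a $\kp$-adic field without class
field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11S15, 11S20, Secondary: 11S25}
\keywords{p-adic field, enumeration, isomorphism class of extensions,
  Krasner formula, Kummer theory, Hilbert's Theorem 90}

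\begin{abstract}
We give a short proof of Monge's formulas for the number of isomorphism
classes of extensions of a $\kp$-adic field, with given ramification and
inertia or with given degree, which uses no class field theory. Its place
is taken by Hilbert's Theorem 90 and the computation of the index of one
map, $x\mapsto\gamma(x)/x^u$, on a cyclotomic field. All primes are
covered, including $p=2$.
\end{abstract}

\maketitle

Let $K$ be a $\kp$-adic field of degree $n_0$ and inertia degree $f_0$
over $\Q_p$. All extensions of $K$ will be finite and contained in a fixed
algebraic closure $\Omega$, and $\zeta_n\in\Omega$ will be a root of unity
of order $n$. Krasner \cite{Krasner} counted the extensions with
ramification $e$ and inertia $f$ by means of Eisenstein polynomials (see
also \cite{SerreMass}). The number $\kI(K,e,f)$ of their $K$-isomorphism
classes was found by Hou and Keating \cite{HouKeating} when $p^2\nmid e$,
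and in general by Monge \cite{Monge}. Both papers depend on local class
field theory. Monge reduces the problem to Krasner's formula and a count
of cyclic extensions, and obtains that count from the reciprocity law, its
compatibility with inertia, the existence theorem and the structure
theorem for the units.

We will prove Monge's formulas without any of these four results. We keep
his reduction and his use of Krasner's formula over the fields
$K(\zeta_{p^i})$. The only other thing needed is the number of Galois
characters killed by a given integer, and Lemma~\ref{lem:count} obtains it
in about a page from Hilbert's Theorem 90 and a normal basis. Since we
count characters instead of subgroups, the duality argument and the
successive corrections of \cite{Monge} disappear too, and each factor in
the formula arises as a number of choices.

The statement of Lemma~\ref{lem:count} is a familiar consequence of class
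field theory, and the ideas combined in its proof have precedents. Cyclic
extensions are described by descent from a cyclotomic field, with an
exponent normalized like our $u$, in Saltman \cite{Saltman}, and by
endomorphisms of tori in Kida \cite{Kida} (see also \cite{Suwa}).
Greither \cite{Greither,GreitherBook} uses cyclotomic descent to count
cyclic extensions of prime power degree, and the general case of our lemma
should be seen as a variant of that method. The local Kronecker--Weber
theorem was proved without class field theory by Rosen \cite{Rosen}, from
the Galois module structure of the units; for $\Q_p$ see also \cite{KS}.

\section{Preliminaries on automorphisms and characters}

For an extension $F$ of $K$, let $G_F=\Gal(\Omega/F)$, and let $X_F$ be
the group of characters, that is, homomorphisms $G_F\to\Q/\Z$ with open
kernel. The kernel of $\chi\in X_F$ fixes a cyclic extension $L_\chi/F$ of
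degree $\ord\chi$, whose ramification and inertia we call $e(\chi)$ and
$f(\chi)$. The following is a form of \cite[Lemma 1]{Monge}; the same
principle appears for finitely generated groups in Mednykh \cite{Mednykh}.

\begin{lemma}\label{lem:pairs}
Let $\mathscr{L}$ be a finite set of extensions of $K$ of degree $n$,
closed under conjugation and made of $\kI$ isomorphism classes. There are
exactly $n\,\kI$ pairs $(F,\chi)$ with $F\supseteq K$, $\chi\in X_F$ and
$L_\chi\in\mathscr{L}$.
\end{lemma}
\begin{proof}
A field $L\in\mathscr{L}$ has $n/|\Aut(L/K)|$ conjugates, so each class
gives $n$ pairs $(L,\sigma)$ with $\sigma\in\Aut(L/K)$. These correspond
bijectively to the pairs $(F,\chi)$: take for $F$ the fixed field of
$\sigma$, and for $\chi$ the character of $\Gal(L/F)=\langle\sigma\rangle$
with $\chi(\sigma)=1/\ord\sigma$.
\end{proof}

\section{On the number of characters}

In this section $F$ has degree $m$ over $\Q_p$, group of roots of unity
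$\mu_F$, and $q_F$ elements in its residue field. We write $B[n]$ for the
$n$-torsion of an abelian group $B$, and $(a)_\ell$ for the largest power
of a prime $\ell$ dividing $a$.

If an endomorphism $\alpha$ of $B$ has finite kernel and cokernel, put
\[
  Q(B)=|\coker\alpha|\,/\,|\ker\alpha|.
\]
By the snake lemma, neither the existence nor the value of $Q(B)$ changes
when $B$ is replaced by a stable subgroup of finite index. The same holds
for the Herbrand quotient $|\hat H^0(C,B)|/|H^1(C,B)|$ of a module over a
finite cyclic group $C$ \cite[Ch.~VIII, \S4]{SerreLF}.

\begin{lemma}\label{lem:count}
For every $n\geq1$ we have
$\;|X_F[n]| = n\cdot|\mu_F[n]|\cdot (n)_p^m$.
\end{lemma}
\begin{proof}
Both sides are multiplicative in $n$, so let $n>1$ be a power of a prime
$\ell$. Put $G=G_F$, $E=F(\zeta_n)$ and
$\Gamma=\Gal(E/F)\subseteq(\Z/n\Z)^\times$. We use two standard modules.

First, let $\theta$ generate a normal basis of $E/F$. After multiplying
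$\theta$ by a power of $p$, the exponential maps the lattice
$\mathcal{O}_F[\Gamma]\theta$ isomorphically onto an open group of units.
Thus $E^\times$ has the $\Gamma$-submodule of finite index
\[
  V=p^{\Z}\times\exp(\mathcal{O}_F[\Gamma]\theta)
  \;\cong\;\Z\oplus\Z_p[\Gamma]^m .
\]
Second, let $A=(E\otimes_F\Omega)^\times$, with the commuting actions of
$\Gamma$ through $E$ and of $G$ through $\Omega$. It is a product of
$|\Gamma|$ copies of $\Omega^\times$, and $\Gamma$ permutes the
coordinates simply transitively. As a $G$-module it is induced from the
$G_E$-module $\Omega^\times$, so by Shapiro's lemma and Hilbert's
Theorem~90
\[
  A^G=E^\times,\qquad H^1(G,A)=H^1(G_E,\Omega^\times)=1 .
\]

\emph{General case: $4\nmid n$ or $-1\notin\Gamma$.} Put $c=|\Gamma|$. The
preimage of $\Gamma$ in $(\Z/\ell n\Z)^\times$ has order $\ell c$. It is
cyclic, because the whole group is cyclic if $4\nmid n$, while if
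$4\mid n$ every non-cyclic subgroup contains $-1$. Let the integer $u>1$
represent a generator, and let $\gamma$ be its image in $\Gamma$. As $u$
has order $c$ modulo $n$ and order $\ell c$ modulo $\ell n$, we have
$(u^c-1)_\ell=n$. Hence also $|\mu_F[n]|=\gcd(n,u-1)=(u-1)_\ell$.

Consider the operator $\alpha=\gamma-u$, which acts on $A$ by
\[
  \alpha(x)=\gamma(x)/x^u,\qquad\text{or in coordinates}\qquad
  (x_j)_{j\in\Z/c\Z}\longmapsto(x_{j+1}/x_j^u)_{j\in\Z/c\Z}.
\]
It is onto, because $A$ is divisible and $\gamma-u$ divides
$\gamma^c-u^c=1-u^c$ in $\Z[\Gamma]$. Its kernel $M$ consists of the
points $(z,z^u,\dots,z^{u^{c-1}})$ with $z^{u^c-1}=1$, so it is cyclic of
order $u^c-1$. Now $M$ contains $\zeta_n\otimes1$, which has order $n$ and
is fixed by $G$. The $\ell$-part of $M$ is therefore $\Z/n\Z$ with trivial
action, and so
\begin{equation}\label{eq:M}
  \text{the $\ell$-parts of $M^G$ and $H^1(G,M)$ are $\Z/n\Z$ and $X_F[n]$.}
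\end{equation}
The cohomology sequence of $1\to M\to A\xrightarrow{\alpha}A\to1$ reads
\[
  1\to M^G\to E^\times\xrightarrow{\ \alpha\ }E^\times\to H^1(G,M)\to1 .
\]
On $\Z$ and on $\Z_p[\Gamma]$ the operator $\alpha$ is injective, with
cokernels $\Z/(u-1)$ and $\Z_p/(u^c-1)$. Consequently
\[
  |H^1(G,M)|\,/\,|M^G|=Q(E^\times)=Q(V)=(u-1)\cdot(u^c-1)_p^m .
\]
Taking $\ell$-parts gives $|X_F[n]|/n=|\mu_F[n]|\cdot(n)_p^m$.

\emph{Special case: $4\mid n$ and $\Gamma$ contains $\tau=-1$.} Here
$\mu_F[n]=\{\pm1\}$ and $\Gamma=\langle\tau\rangle\times\Gamma_1$, where
$\Gamma_1$ consists of the elements congruent to $1$ modulo $4$. Choose
$c,u,\gamma,\alpha$ as above for the group $\Gamma_1$, so that
$(u^c-1)_2=n$. We repeat the argument on the kernel $A_1$ of the norm
$\nu(x)=x\,\tau(x)$ on $A$.

Since $\tau$ exchanges the coordinates in pairs, $\nu$ maps $A$ onto
$A^\tau$, and $A_1$ is a product of $c$ copies of $\Omega^\times$ shifted
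by $\gamma$. It contains $\zeta_n\otimes1$. So again $\alpha$ maps $A_1$
onto itself, with a finite kernel $M$ satisfying \eqref{eq:M}. The only
new feature is that the sequence $1\to A_1\to A\to A^\tau\to1$ gives
\[
  H^1(G,A_1)=(E^\times)^\tau/\nu(E^\times)
  =\hat H^0(\langle\tau\rangle,E^\times).
\]
This group has order $2$. Indeed $H^1(\langle\tau\rangle,E^\times)=1$ by
Theorem~90, and the Herbrand quotient of $\langle\tau\rangle$ is $2$ on
$\Z$ and $1$ on the free module $\Z_p[\Gamma]$, hence $2$ on $V$ and on
$E^\times$. As $u$ is odd, $\alpha=\gamma-u$ kills any module of order
$2$, and we get the exact sequence
\[
  1\to M^G\to A_1^G\xrightarrow{\ \alpha\ }A_1^G\to H^1(G,M)
  \to\Z/2\Z\to 0 .
\]
The group $A_1^G$ is the kernel of $\nu$ on $E^\times$. It contains with
finite index the kernel of $\nu$ on $V$, which is
$(1-\tau)\Z_p[\Gamma]^m\cong\Z_p[\Gamma_1]^m$. Therefore
\[
  |H^1(G,M)|\,/\,|M^G|=2\,Q(A_1^G)=2\cdot(u^c-1)_p^m ,
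\]
and taking $2$-parts gives $|X_F[n]|/n=2\cdot(n)_p^m$.
\end{proof}

We now sort the characters by ramification and inertia. Evaluation at a
fixed lift of the Frobenius identifies the unramified characters with
$\Q/\Z$. So $X_F=\Q/\Z\times Y$, where $Y$ consists of the characters
vanishing at that lift. By Lemma~\ref{lem:count} the groups $Y$ and
\[
  W=\mu_F\times(\Q_p/\Z_p)^m
\]
have $n$-torsion of the same size for every $n$. By M\"obius inversion
they have the same number of elements of each order.

The part of $W$ prime to $p$ is cyclic of order $q_F-1$. An element of the
$p$-part is a pair $(\zeta,z)$, where $\zeta\in\mu_F$ has some order $p^i$
and $z\in(\Q_p/\Z_p)^m$. For the pair to have order $p^s$ we need either
$i<s$ and $\ord z=p^s$, or $i=s$ and $p^sz=0$. For each $i\geq0$ with
$\zeta_{p^i}\in F$, the number of such pairs is thus
\begin{equation}\label{eq:Delta}
  \Delta_p(m,s,i)=\begin{cases}
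    \phi(p^i)\,(p^{ms}-p^{m(s-1)}) & \text{if } i<s,\\
    \phi(p^i)\,p^{ms} & \text{if } i=s,\\
    0 & \text{if } i>s,
  \end{cases}
\end{equation}
where $\phi$ is Euler's function. This is the function $\Delta_p$ of
\cite{Monge}, where the cases with $i=0$ are listed separately.

Let $\chi=(x,y)\in\Q/\Z\times Y$. Then $e=e(\chi)$ is the order of $\chi$
on the inertia group, which is its order modulo the unramified characters,
so $e=\ord y$. Moreover $f(\chi)=(\ord\chi)/e=\ord(e\chi)=\ord(ex)$, and
there are $e\phi(f)$ elements $x\in\Q/\Z$ with $\ord(ex)=f$. Write
$e=p^sh$ with $p\nmid h$. The number of characters with ramification $e$
and inertia $f$ is then
\begin{equation}\label{eq:ef}
  e\,\phi(f)\,\phi(h)\sum_{i\,:\,\zeta_{p^i}\in F}\Delta_p(m,s,i)
\end{equation}
if $h\mid q_F-1$, and $0$ otherwise.

Likewise, for $d=p^rk$ with $p\nmid k$, the characters of order $d$ are as
many as the elements of order $d$ in $\Q/\Z\times W$. The $p$-part of this
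group has $m+1$ factors $\Q_p/\Z_p$, so their number is
\begin{equation}\label{eq:d}
  \psi(k,q_F-1)\sum_{i\,:\,\zeta_{p^i}\in F}\Delta_p(m+1,r,i),
\end{equation}
where $\psi(a,b)$ denotes the number of elements of order $a$ in
$\Z/a\Z\times\Z/b\Z$.

\section{The formulas for the number of isomorphism classes}

We use Krasner's formula \cite{Krasner} in the form given in
\cite[\S1]{HouKeating}. A $\kp$-adic field has exactly
$e\cdot\Sigma_p(N,s)$ extensions in $\Omega$ with ramification $e$ and
inertia $f$, where $N$ is their degree over $\Q_p$, $p^s=(e)_p$, and
\begin{equation}\label{eq:Sigma}
  \Sigma_p(N,s)=1+\sum_{j=1}^{s}p^j
  \left(p^{\varepsilon(j)N}-p^{\varepsilon(j-1)N}\right),
  \qquad \varepsilon(j)=\sum_{a=1}^{j}p^{-a}.
\end{equation}
Let $e^{(i)}$, $f^{(i)}$ and $n^{(i)}=e^{(i)}f^{(i)}$ be the ramification,
inertia and degree of $K(\zeta_{p^i})/K$.

By Lemma~\ref{lem:pairs}, $ef\cdot\kI(K,e,f)$ is the sum over all
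$F\supseteq K$ of the number of $\chi\in X_F$ with ramification
$e''=e/e(F/K)$ and inertia $f''=f/f(F/K)$. Insert \eqref{eq:ef} and
exchange the sums over $F$ and $i$. For fixed $i$, the field $F$ then runs
over extensions of $K(\zeta_{p^i})$, which we group according to their
ramification $e'$ and inertia $f'$ over $K(\zeta_{p^i})$. Put
\begin{equation}\label{eq:notation}
  N'=n_0n^{(i)}e'f',\qquad e=p^sh,\quad e'=p^{s'}h',\quad e''=p^{s''}h'',
\end{equation}
with $h,h',h''$ prime to $p$. By Krasner's formula there are
$e'\,\Sigma_p(N',s')$ fields $F$ with given $i,e',f'$. All of them have
$m=N'$ and $q_F=p^{f_0f^{(i)}f'}$. Together they contribute
\[
  e'\,\Sigma_p(N',s')\cdot e''\phi(f'')\,\phi(h'')\,\Delta_p(N',s'',i)
\]
if $h''\mid p^{f_0f^{(i)}f'}-1$, and nothing otherwise. The terms with
$i>s$ vanish, since $s''\leq s$. Dividing by $ef=e'e''e^{(i)}f$, we have
proved

\begin{theo}[{Monge \cite[Theorem 1]{Monge}}]\label{th1}
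For every $\kp$-adic field $K$ and all $e,f\geq1$,
\[
  \kI(K,e,f)=\frac1f\sum_{
    \substack{0\leq i\leq s\\ f'f''f^{(i)}=f\\ e'e''e^{(i)}=e\\
    h''\,\mid\,p^{f_0f^{(i)}f'}-1}}
  \frac{\phi(h'')\phi(f'')}{e^{(i)}}
  \cdot\Sigma_p(N',s')\cdot\Delta_p(N',s'',i),
\]
in the notation of \eqref{eq:Delta}, \eqref{eq:Sigma} and
\eqref{eq:notation}.
\end{theo}

\begin{remark}
Take $K=\Q_2$, $e=4$ and $f=1$. The nonzero terms are $2,9,23$ for $i=0$
and $e'=1,2,4$, and $2,12$ for $i=1$ and $e'=1,2$. So the
$4\cdot\Sigma_2(4,2)=92$ totally ramified quartic extensions of $\Q_2$
fall into $48$ classes.
\end{remark}

Finally, apply Lemma~\ref{lem:pairs} to the set of all extensions of
degree $n$. The condition on $\chi$ is now that it have order
$d=n/[F:K]$, so we insert \eqref{eq:d} in place of \eqref{eq:ef}. The same
exchange of sums, with the same $e'\,\Sigma_p(N',s')$ fields for each
$i,e',f'$, proves

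\begin{theo}[{Monge \cite[Theorem 2]{Monge}}]
The extensions of $K$ of degree $n$ fall into
\[
  \kI(K,n)=\frac1n\sum_{\substack{0\leq i\leq t\\ de'f'n^{(i)}=n}}
  e'\,\psi\big(k,p^{f_0f^{(i)}f'}-1\big)
  \cdot\Sigma_p(N',s')\cdot\Delta_p(N'+1,r,i)
\]
isomorphism classes, where $p^t=(n)_p$, $d=p^rk$ with $p\nmid k$, and
$N'$, $s'$ are as in \eqref{eq:notation}.
\end{theo}

\end{document}
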